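\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{Diam}

\begin{document}

\title[Null Distance Convergence without Symmetry]{Optimal Conditions and Sharp Rates for Null Distance Convergence without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How close must two spacetime metrics be for their null distances to be close? Allen showed that for warped products it is enough that the warping functions converge in $L^1$ and uniformly from below. We remove the symmetry and treat all continuous metrics $-dt^2+h_j(t)$ on a compact slab with $n$-dimensional slices. Let $E_j$ be the time integral of the amount by which $h_j$ exceeds the limit. Given convergence from below, we show that a bound $E_j\le G_j$ forces uniform convergence of the null distances exactly when the Riemannian distances with conformal factor $1+G_j$ converge to the unperturbed distance. Convergence from below may fail on thin tubes around causal curves. For a smooth limit with closed slices we also obtain rates in mixed Lebesgue norms. In $L^p$, $p>n$, the exponent is $2p/(2p+n+1)$. All of these exponents are optimal, even for the Gromov-Hausdorff distance to a flat spacetime.
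\end{abstract}

\maketitle

\section{Introduction}

How close must two spacetime metrics be for their null distances to be close? The null distance of C. Sormani and C. Vega \cite{SV} turns a spacetime with a suitable time function into a metric space, so an answer gives a criterion for Gromov-Hausdorff convergence of spacetimes.

For warped products $-dt^2+f_j(t)^2\sigma$, B. Allen and A. Burtscher \cite{AB} proved that uniform convergence of $f_j$ is enough. Allen \cite[Theorem 1.3]{A1} weakened this to
\begin{align}\label{eq-Allen}
\int_{t_0}^{t_1}|f_j-f_\infty|\,dt\to0,\qquad f_j\ge\Big(1-\frac1j\Big)f_\infty ,
\end{align}
and showed by examples that bubbles and splines can form once $f_j$ depends on the spatial variable. He later treated static spacetimes, assuming a lower bound, volume convergence and an $L^p$ bound \cite[Theorem 1.2]{A2}. For metrics depending on both time and space, M. Prados-Abad and O. Zoghlami \cite[Theorem 1.2]{PZ} proved uniform convergence of bounded increasing sequences, where the limit need not be a null distance. Our goal is to find what replaces \eqref{eq-Allen} when there is no symmetry or monotonicity, and to determine the rate of convergence.

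Throughout, $(\Sigma^n,\sigma)$ is a smooth, compact, connected Riemannian manifold, possibly with boundary, $I=[t_0,t_1]$, $T=t_1-t_0>0$, and $M=I\times\Sigma$. A \emph{spacetime metric} is a metric $g=-dt^2+h(t)$, where the Riemannian metrics $h(t)$ on $\Sigma$ are jointly continuous in $(t,x)$. We write $\hat d_g$ for its null distance with respect to $t$, and $\hat d_j=\hat d_{g_j}$. The null distance is conformally invariant, so a lapse can be absorbed into $h$. By \cite{BeS}, this class therefore covers slabs in all spatially compact globally hyperbolic spacetimes.

Fix a spacetime metric $g_\infty$. We measure how far $g_j$ lies above $g_\infty$ by its \emph{excess} and \emph{integrated excess},
\begin{align}\label{eq-excess}
e_j(t,x)=\max_{0\ne v\in T_x\Sigma}\left(\frac{|v|_{h_j(t)}}{|v|_{h_\infty(t)}}-1\right)_+,\qquad E_j(x)=\int_Ie_j(t,x)\,dt .
\end{align}
A sequence of continuous functions $G_j:\Sigma\to[0,\infty)$ is called \emph{negligible} if the Riemannian distances $d_{(1+G_j)^2\sigma}$ converge uniformly to $d_\sigma$.

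We let the lower bound fail on sets which are small in the following sense. Define the \emph{width} of $U\subset M$ and the \emph{causal content} of $Z\subset M$ by
\begin{align*}
w(U)&=\sup_{P,Q\in U}\big(\hat d_\infty(P,Q)-|t(P)-t(Q)|\big),\\
\cC(Z)&=\inf\Big\{\sum_{i=1}^Nw(U_i):N\ge0,\ Z\subset U_1\cup\dots\cup U_N\Big\}.
\end{align*}
By the triangle inequality, the $r$-neighborhood of a $g_\infty$-causal curve has width at most $4r$, however long the curve is. We say that $g_j$ \emph{converges from below} if there are $\delta_j\in[0,1]$ and $Z_j\subset M$ with
\begin{align}\label{eq-below}
|v|_{h_j}\ge(1-\delta_j)|v|_{h_\infty}\ \text{ on }M\setminus Z_j,\qquad\delta_j\to0,\qquad\cC(Z_j)\to0.
\end{align}

The first theorem identifies exactly which bounds on the integrated excess imply convergence.

\begin{thm}\label{thm-main}
Let $g_\infty$ be a spacetime metric and let $G_j:\Sigma\to[0,\infty)$ be continuous. The following are equivalent.
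\begin{enumerate}
\item The sequence $G_j$ is negligible.
\item For every sequence of spacetime metrics $g_j$ which converges from below and satisfies $E_j\le G_j$, we have $\hat d_j\to\hat d_\infty$ uniformly.
\item For the particular sequence $g_j=-dt^2+(1+G_j/T)^2h_\infty(t)$, the spaces $(M,\hat d_j)$ converge to $(M,\hat d_\infty)$ in the Gromov-Hausdorff sense.
\end{enumerate}
\end{thm}

\begin{rmrk}
Under \eqref{eq-Allen}, $E_j$ is a constant tending to $0$ and \eqref{eq-below} holds with $Z_j=\emptyset$. So Theorem \ref{thm-main} contains \cite[Theorem 1.3]{A1}. The equivalence concerns all sequences obeying a given bound. An individual sequence can converge without $E_j$ being negligible \cite[Example 3.2]{A1}.
\end{rmrk}

Negligibility can be checked by integral conditions. The Lorentz space $L^{n,1}$ is recalled in section \ref{sect-Background}.

\begin{cor}\label{cor-main}
Suppose that $g_j$ converges from below and that one of the following holds.
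\begin{enumerate}
\item[(a)] $\displaystyle\sup_{x\in\Sigma}\int_\Sigma E_j(y)\,d_\sigma(x,y)^{1-n}\,dV_\sigma(y)\to0$.
\item[(b)] $E_j\to0$ in $L^{n,1}(\Sigma)$, for instance $E_j\to0$ in $L^p(\Sigma)$ for some $p>n$.
\item[(c)] $Z_j=\emptyset$, $\Vol(M,g_j)\to\Vol(M,g_\infty)$, and $E_j$ is bounded in $L^p(\Sigma)$ for some $p>n$.
\end{enumerate}
Then $\hat d_j\to\hat d_\infty$ uniformly. No weaker rearrangement invariant norm can replace $L^{n,1}$ in \textup{(b)}.
\end{cor}

Part (c) extends the convergence statement of \cite[Theorem 1.2]{A2} to time dependent metrics, with no orientation and no bound on the boundary area. Notice that the critical exponent is $n$, although $M$ has dimension $n+1$.

The second theorem is quantitative.

\begin{thm}\label{thm-rate}
Let $\Sigma$ be closed, let $g_\infty$ be smooth, and let $n<p\le\infty$, $1\le q\le\infty$. Set
\begin{align*}
\kappa=\Big(1+\frac1q+\frac{n-1}{2p}\Big)^{-1}.
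\end{align*}
There is a constant $C=C(g_\infty,\sigma,p)$ with the following property. Let $g$ be a spacetime metric with $|v|_h\ge(1-\delta)|v|_{h_\infty}$ on $M\setminus Z$, where $\delta\in[0,1]$, and suppose that its excess $e$ satisfies
\begin{align*}
\varepsilon:=\big\|\,x\mapsto\|e(\cdot,x)\|_{L^q(I)}\big\|_{L^p(\Sigma)}\le1 .
\end{align*}
Then on $M\times M$
\begin{align}\label{eq-rate}
-C\delta-\cC(Z)\le\hat d_g-\hat d_\infty\le C\varepsilon^\kappa .
\end{align}
The same holds for $p=n$ with $L^{n,1}(\Sigma)$ in place of $L^p(\Sigma)$. For every such $n,p,q$ the exponent $\kappa$ is optimal, even if $g_\infty$ is flat, $g$ is smooth, $h\ge h_\infty$, and only the Gromov-Hausdorff distance is to be bounded.
\end{thm}

\begin{rmrk}
For $q=p$ we have $\varepsilon=\|e\|_{L^p(M)}$ and $\kappa=2p/(2p+n+1)$. For $q=1$, $p=\infty$ we find that under \eqref{eq-Allen}, with $\Sigma$ closed and $f_\infty$ smooth,
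\begin{align}\label{eq-warpedrate}
\sup|\hat d_j-\hat d_\infty|\le C\big(j^{-1}+\|f_j-f_\infty\|_{L^1}^{1/2}\big)
\end{align}
for large $j$. We know of no earlier sharp rate for the null distance in an integral norm. We do not address the conjecture on intrinsic flat convergence made in \cite{A2}.
\end{rmrk}

Both theorems rest on the fact that motion in the $t$-direction has the same null length for every metric. This lets us shift a curve in time at little cost, and averaging over the shifts replaces $e$ by its time integral. To reach the sharp exponent we then replace the spatial part of the curve by a null geodesic of an auxiliary spacetime, and vary it so that the first variation of its speed vanishes pointwise.

Averaging over a family of curves is a classical device. It is used for Riemannian distances in \cite{APS,ABr,AN}, and the role of $p>n$ for Riemannian distances appears in \cite{A3}. The role of $L^{n,1}$ is the one it plays in the Sobolev embedding into continuous functions \cite{St,CP}.

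In section \ref{sect-Background} we collect the background. In section \ref{sect-Examples} we give examples, which prove the optimality statements and show that a moving bubble disappears in the limit. In section \ref{sect-Proofs} we prove the convergence results and estimates.

\section{Background}\label{sect-Background}

\subsection{The Null Distance as a Length Metric}

The null length of a piecewise smooth curve, each piece of which is future or past causal, is the total variation of $t$ along it. The null distance is the infimum of the null lengths of such curves \cite{SV}. For any Lipschitz curve $\gamma=(\theta,\alpha)$ in $I\times\Sigma$ we set
\begin{align*}
\cL_g(\gamma)=\int\max\big\{|\dot\theta|,|\dot\alpha|_{h(\theta)}\big\}\,ds,\qquad\cL_j=\cL_{g_j}.
\end{align*}
The next lemma is the infinitesimal form of the formula for Lorentzian products in \cite[Proposition 3.3]{SV} and \cite[Lemma 4.4]{AB}, and it uses the same zigzag construction. See \cite{N} for a related estimate on time slices.

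\begin{lem}\label{lem-length}
$\hat d_g(P,Q)$ is the infimum of $\cL_g(\gamma)$ over all Lipschitz curves from $P$ to $Q$.
\end{lem}

\begin{proof}
On piecewise causal curves $\cL_g$ equals the null length, which gives one inequality. For the other, piecewise linear interpolation in convex charts reduces us to a piecewise smooth $\gamma=(\theta,\alpha):[0,1]\to M$.

Fix $\eta>0$ and partition $[0,1]$ into intervals $J_i$ on which $\gamma$ is smooth. Let $m_i$ be $\eta$ plus the maximum over $J_i$ of the integrand of $\cL_g$. On $J_i$ replace $\theta$ by a function $\tilde\theta$ with the same endpoint values, slopes $\pm m_i$, and at most one corner. If $m_i|J_i|\le T/2$, then either going up first or going down first keeps $\tilde\theta$ in $I$.

As the mesh tends to $0$ we have $\tilde\theta\to\theta$ uniformly, so eventually $|\dot\alpha|_{h(\tilde\theta)}\le m_i$ on $J_i$. Then $(\tilde\theta,\alpha)$ is piecewise causal, and its null length $\sum m_i|J_i|$ tends to $\cL_g(\gamma)+\eta$.
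\end{proof}

It follows that $\hat d_g$ is bi-Lipschitz to the product distance on $M$ and is monotone in $h$. Moreover, for every $g$,
\begin{align}\label{eq-vertical}
\hat d_g(P,Q)\ge|t(P)-t(Q)|,\qquad\hat d_g((t,x),(t',x))=|t-t'| .
\end{align}

\subsection{Uniform and Gromov-Hausdorff Convergence}

Uniform convergence of distances on a fixed set implies Gromov-Hausdorff convergence. We need the following partial converse.

\begin{lem}\label{lem-GH}
Let $(X,d)$ be compact and let $d_j\ge d$ be metrics on $X$. If $(X,d_j)\to(X,d)$ in the Gromov-Hausdorff sense, then $d_j\to d$ uniformly.
\end{lem}

\begin{proof}
Take $\epsilon_j$-isometries $\phi_j:(X,d)\to(X,d_j)$ with $\epsilon_j\to0$. Then $d(\phi_jx,\phi_jy)\le d(x,y)+\epsilon_j$, and $\phi_j(X)$ is $\epsilon_j$-dense in $(X,d)$. By the Arzel\`a-Ascoli argument, every subsequence has a further subsequence converging uniformly to a surjective $1$-Lipschitz self map $\phi$ of $(X,d)$. Such a map is an isometry \cite[Theorem 1.6.15]{BBI}.

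Given $x',y'$, choose $x,y$ with $d_j(x',\phi_jx)\le\epsilon_j$ and $d_j(y',\phi_jy)\le\epsilon_j$. Then
\begin{align*}
d_j(x',y')\le d(\phi x,\phi y)+3\epsilon_j\le d(x',y')+5\epsilon_j+2\sup_Xd(\phi_j,\phi).
\end{align*}
So every subsequence of $d_j$ has a further subsequence converging uniformly to $d$.
\end{proof}

\subsection{Rearrangements}

Write $G^*$ for the right continuous nonincreasing rearrangement of $|G|$, and set
\begin{align*}
\|G\|_{L^{n,1}}=\int_0^\infty G^*(u)\,u^{\frac1n-1}\,du .
\end{align*}
We use the Hardy-Littlewood inequality $\int|GH|\le\int_0^\infty G^*H^*\,du$ \cite[Chapter 2, Theorem 2.2]{BS}. For $p>n$, H\"older's inequality gives
\begin{align}\label{eq-Holder}
\int_0^mG^*(u)\,u^{\frac1n-1}\,du\le C(n,p)\,m^{\frac1n-\frac1p}\|G\|_{L^p}.
\end{align}
We fix $C_0$ so that every closed ball of radius $r$ in $(\Sigma,\sigma)$ has volume at most $C_0r^n$.

\section{Examples}\label{sect-Examples}

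In the first two examples $\Sigma=\mathbb D^n$ is the flat unit disk, $I=[0,1]$, $g_\infty=-dt^2+\sigma$, and $g_j=-dt^2+f_j^2\sigma$.

\subsection{Radial blow up}

For static radial blow up our criterion becomes explicit.

\begin{ex}\label{ex-radial}
Let $f_j=1+G_j(|x|)$ with $G_j\ge0$ continuous and nonincreasing. Then $(M,\hat d_j)\to(M,\hat d_\infty)$, uniformly or in the Gromov-Hausdorff sense, if and only if $\int_0^1G_j(r)\,dr\to0$.
\end{ex}

\begin{proof}
The distance from the center to the boundary in $f_j^2\sigma$ is $1+\int_0^1G_j\,dr$, so the condition is necessary by Theorem \ref{thm-main}. It is sufficient by Corollary \ref{cor-main}(b), because $\|E_j\|_{L^{n,1}}=n|\mathbb D^n|^{1/n}\int_0^1G_j\,dr$.
\end{proof}

This one condition separates the bubble and the spline of \cite[Examples 3.5 and 3.6]{A1}, where it fails, from \cite[Example 3.7]{A1}, where it holds.

\subsection{A moving bubble disappears}

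\begin{ex}\label{ex-moving}
Let $n\ge2$ and $v\in\R^n$ with $0<|v|\le\frac12$. Let $f_j:M\to(0,j]$ be any continuous function equal to $1$ outside $Z_j=\{|x-tv|\le2/j\}$. Then $\hat d_j\to\hat d_\infty$ uniformly.
\end{ex}

\begin{proof}
The set $Z_j$ lies within distance $2/j$ of a timelike line, so $\cC(Z_j)\le8/j$. Each vertical line meets $Z_j$ in a set of length at most $4/(j|v|)$, so $E_j\le4/|v|$. Also $E_j$ vanishes outside a set of volume $O(j^{1-n})$. Hence $E_j\to0$ in $L^p$ for every $p<\infty$, and Corollary \ref{cor-main}(b) applies.
\end{proof}

We may take $f_j\ge1$ with $f_j=j$ on $\{|x-tv|\le1/j\}$. Then every slice contains a bubble of unit radius and the volumes do not converge to that of $g_\infty$. The same bubble at rest prevents convergence, by Example \ref{ex-radial}. We may also let $f_j$ be arbitrarily small inside $Z_j$, so that no uniform lower bound holds.

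\subsection{The Lorentz norm cannot be weakened}

The next example proves the last statement of Corollary \ref{cor-main}. Here $\Sigma$ and $g_\infty$ are arbitrary.

\begin{ex}\label{ex-Lorentz}
Let $\|\cdot\|$ be a norm on $C(\Sigma)$ such that $G^*\le H^*$ implies $\|G\|\le\|H\|$. Suppose that no inequality $\|G\|_{L^{n,1}}\le C\|G\|$ holds. Then there are $g_j$ with $h_j\ge h_\infty$ and $\|E_j\|\to0$ such that $(M,\hat d_j)$ does not converge to $(M,\hat d_\infty)$ in the Gromov-Hausdorff sense.
\end{ex}

\begin{proof}
Choose continuous $H_j$ with $\|H_j\|_{L^{n,1}}=1$ and $\|H_j\|\to0$. Choose $o,y\in\Sigma$ at distance $R=\diam(\Sigma,\sigma)$, and define the continuous functions
\begin{align*}
G_j(x)=\int_1^2H_j^*\big(sC_0d_\sigma(o,x)^n\big)\,ds .
\end{align*}
Since $G_j\le H_j^*(C_0d_\sigma(o,\cdot)^n)$, the choice of $C_0$ gives $G_j^*\le H_j^*$. Hence $\|G_j\|\to0$. Since $\Vol(\Sigma)\le C_0R^n$, the integral of $G_j$ along any curve from $o$ to $y$ is at least
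\begin{align*}
\int_0^RH_j^*(2C_0r^n)\,dr=n^{-1}(2C_0)^{-1/n}.
\end{align*}
So $G_j$ is not negligible. The sequence in Theorem \ref{thm-main}(3) has $E_j=G_j$ and does not converge to $(M,\hat d_\infty)$.
\end{proof}

\subsection{A tube around a light ray}

We now prove that $\kappa$ is optimal. The tube has the parabolic shape of Knapp's example in harmonic analysis.

\begin{ex}\label{ex-tube}
Let $\Sigma=\R^n/\frac{2}{\sqrt n}\mathbb Z^n$ be flat, $I=[0,1]$, and $g_\infty=-dt^2+\sigma$. For every small $c>0$ there is a smooth $g$ with $h\ge\sigma$ such that, for all $p,q$ in Theorem \ref{thm-rate},
\begin{align*}
\varepsilon\le C(n)\,c^{1/\kappa},\qquad d_{GH}\big((M,\hat d_g),(M,\hat d_\infty)\big)\ge c/2 .
\end{align*}
\end{ex}

\begin{proof}
Here $\hat d_\infty=\max\{|t-t'|,d_\sigma\}$, so $(M,\hat d_\infty)$ has diameter $1$. The $2^n$ unit vectors $u=n^{-1/2}(\pm1,\dots,\pm1)$ project to one point $y\in\Sigma$. Every other lift of $y$ has norm at least $\sqrt{1+8/n}$. Take $c<1$ with $1+c<\sqrt{1+8/n}$.

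Let $U_c\subset M$ be the projection of the union over $u$ of the sets
\begin{align*}
\big\{(t,x)\in I\times\R^n:\ |t-x\cdot u|\le c,\ |x-(x\cdot u)u|\le\sqrt c\,\big\}.
\end{align*}
Choose a smooth $\chi:M\to[0,1]$ equal to $1$ on $U_c$ and supported in $U_{2c}$. Let $h=(1+c\chi)^2\sigma$, so that $e=c\chi$. Vertical lines meet $U_{2c}$ in length $O(c)$, and its projection to $\Sigma$ has volume $O(c^{(n-1)/2})$. Therefore $\varepsilon\le Cc\cdot c^{1/q}\cdot c^{(n-1)/(2p)}=Cc^{1/\kappa}$, also in the Lorentz case.

Suppose that a curve $\gamma=(\theta,\alpha)$ from $(0,0)$ to $(1,y)$ has $\cL_g(\gamma)<1+c$. Its lift from the origin ends at some $(1,u)$, and every point $(t,x)$ on the lift satisfies
\begin{align*}
\max\{t,|x|\}+\max\{1-t,|x-u|\}<1+c .
\end{align*}
From $|x|+1-t<1+c$ and $t+|x-u|<1+c$ we get $|t-x\cdot u|<c$. From
\begin{align*}
\sqrt{1+4|x-(x\cdot u)u|^2}\le|x|+|x-u|<1+c
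\end{align*}
we get $|x-(x\cdot u)u|<\sqrt c$. So $\gamma$ lies in $U_c$, and $\cL_g(\gamma)\ge(1+c)\int|\dot\alpha|_\sigma\,ds\ge1+c$, a contradiction.

Hence $\diam(M,\hat d_g)\ge1+c$. The Gromov-Hausdorff distance is at least half the difference of the diameters.
\end{proof}

\subsection{The rate for warped products}

\begin{ex}
The exponent $\frac12$ in \eqref{eq-warpedrate} is optimal among warped products.
\end{ex}

\begin{proof}
Take $I=[0,1]$, $f_\infty=1+t$, and $f=\max\{1+t,1+c\}$ with $0<c<1$. Then $\|f-f_\infty\|_{L^1}=c^2/2$. For $P=(0,x)$ and $Q=(0,y)$, Lemma \ref{lem-length} gives $\hat d_\infty(P,Q)=d_\sigma(x,y)$ and $\hat d_g(P,Q)\ge(1+c)d_\sigma(x,y)$.
\end{proof}

\section{Proof of Main Theorems}\label{sect-Proofs}

We begin with the estimate from below. It adapts the usual first entry and last exit argument for Hausdorff content.

\begin{lem}\label{lem-below}
If $\delta\in[0,1]$ and $|v|_h\ge(1-\delta)|v|_{h_\infty}$ on $M\setminus Z$, then $\hat d_g\ge(1-\delta)\hat d_\infty-\cC(Z)$.
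\end{lem}

\begin{proof}
Cover $Z$ by $U_1,\dots,U_N$. Taking closures does not change widths, so we assume that these sets are closed. Let $\gamma:[0,1]\to M$ be Lipschitz, and put $b_0=0$.

Given $b_{k-1}$, let $a_k\ge b_{k-1}$ be the first parameter at which $\gamma$ lies in a set $U_i$ not yet used. Choose one such set, mark it as used, and let $b_k$ be the last parameter at which $\gamma$ lies in it. The process stops after at most $N$ steps. By \eqref{eq-vertical} and the definition of width,
\begin{align*}
\hat d_\infty(\gamma(a_k),\gamma(b_k))\le\cL_g(\gamma|_{[a_k,b_k]})+w(U_i).
\end{align*}
In the interior of each remaining interval $\gamma$ avoids every $U_i$, so there $\cL_g\ge(1-\delta)\cL_\infty$. Summing gives
\begin{align*}
(1-\delta)\hat d_\infty(\gamma(0),\gamma(1))\le\cL_g(\gamma)+\sum_iw(U_i).
\end{align*}
Now take the infimum over curves and covers.
\end{proof}

Next we average in time. Choose $A$ with $|v|_{h_\infty(t)}\le A|v|_\sigma$. Let $\omega(r)$ be the least number such that $|v|_{h_\infty(t')}\le(1+\omega(r))|v|_{h_\infty(t)}$ whenever $|t-t'|\le r$. Then $\omega(r)\to0$ as $r\to0$, and $\omega(r)\le Cr$ if $g_\infty$ is smooth.

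\begin{lem}\label{lem-average}
Let $g$ have excess $e$, let $1\le q\le\infty$, and put $E^{(q)}(x)=\|e(\cdot,x)\|_{L^q(I)}$. For every Lipschitz curve $\gamma=(\theta,\alpha)$ from $P$ to $Q$ and every $r\in(0,T]$,
\begin{align*}
\hat d_g(P,Q)\le(1+\omega(r))\cL_\infty(\gamma)+2r+Ar^{-1/q}\int E^{(q)}(\alpha)|\dot\alpha|_\sigma\,ds .
\end{align*}
\end{lem}

\begin{proof}
For $\tau\in I$ let $\theta_\tau=(1-\frac rT)\theta+\frac rT\tau$. This function takes values in $I$ and satisfies $|\theta_\tau-\theta|\le r$ and $|\dot\theta_\tau|\le|\dot\theta|$. Join the endpoints of $(\theta_\tau,\alpha)$ to $P$ and $Q$ vertically. By \eqref{eq-vertical} and $|v|_h\le(1+e)|v|_{h_\infty}$,
\begin{align*}
\hat d_g(P,Q)\le2r+(1+\omega(r))\cL_\infty(\gamma)+A\int e(\theta_\tau,\alpha)|\dot\alpha|_\sigma\,ds .
\end{align*}
For fixed $s$, the map $\tau\mapsto\theta_\tau(s)$ sends $I$ affinely onto an interval of length $r$. By H\"older's inequality, the mean of $e(\theta_\tau(s),\alpha(s))$ over $\tau\in I$ is at most $r^{-1/q}E^{(q)}(\alpha(s))$. Averaging in $\tau$ finishes the proof.
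\end{proof}

Now we show that a negligible sequence can be avoided near any curve. To compare velocities we fix a smooth embedding of $\Sigma$ in a Euclidean space.

\begin{lem}\label{lem-negligible}
Let $k$ be a continuous Riemannian metric on $\Sigma$ and let $G_j\ge0$ be continuous. The following are equivalent.
\begin{enumerate}
\item[(i)] $d_{(1+G_j)^2k}\to d_k$ uniformly.
\item[(ii)] For every Lipschitz $\alpha:[0,1]\to\Sigma$ and all $x_j\to\alpha(0)$, $y_j\to\alpha(1)$, there are Lipschitz curves $\alpha_j:[0,1]\to\Sigma$ from $x_j$ to $y_j$ such that $\alpha_j\to\alpha$ uniformly, $\dot\alpha_j\to\dot\alpha$ in $L^2$, and $\int G_j(\alpha_j)|\dot\alpha_j|_\sigma\,ds\to0$.
\end{enumerate}
In particular, \textup{(i)} does not depend on $k$ and is unchanged when all $G_j$ are multiplied by one positive constant.
\end{lem}

\begin{proof}
Assume (i) and put
\begin{align*}
\eta_j=\sup\big(d_{(1+G_j)^2k}-d_k\big)+d_k(x_j,\alpha(0))+d_k(y_j,\alpha(1))+\tfrac1j,\qquad m_j=\lceil\eta_j^{-1/2}\rceil .
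\end{align*}
Then $m_j\to\infty$ and $m_j\eta_j\to0$. Divide $[0,1]$ into $m_j$ equal intervals, and let $\ell_i$ be the $k$-length of $\alpha$ on the $i$th one. Take the nodes $\alpha(i/m_j)$, with the first and last replaced by $x_j$ and $y_j$.

Join consecutive nodes by curves whose $(1+G_j)^2k$-length is within $1/j$ of the infimum. The $i$th curve has $k$-length at most $\ell_i+\eta_j$, and the integral of $G_j$ along it with respect to $k$-arclength is at most $\eta_j$. Parametrize it with constant $k$-speed on the $i$th interval, and let $\alpha_j$ be the concatenation. Then
\begin{align*}
\int G_j(\alpha_j)|\dot\alpha_j|_k\,ds\le m_j\eta_j\to0,
\end{align*}
and $|\dot\alpha_j|_k\le m_j\ell_i+m_j\eta_j$ on the $i$th interval.

The number $m_j\ell_i$ is the mean of $|\dot\alpha|_k$ on that interval. So the speeds are uniformly bounded, $\alpha_j\to\alpha$ uniformly, and $\dot\alpha_j\to\dot\alpha$ weakly in $L^2$. By Jensen's inequality,
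\begin{align*}
\limsup_j\int|\dot\alpha_j|_k^2\,ds\le\int|\dot\alpha|_k^2\,ds .
\end{align*}
Extend $k$ to a continuous field $\bar k_x$, $x\in\Sigma$, of inner products on the ambient space. Then $\int\bar k_\alpha(\dot\alpha_j,\dot\alpha_j)\,ds=\int|\dot\alpha_j|_k^2\,ds+o(1)$. In the Hilbert norm defined by $\bar k_\alpha$, weak convergence and this bound on the norms give strong convergence. This proves (ii).

Assume (ii). If (i) fails, then along a subsequence there are $x_j\to x$, $y_j\to y$ and $\eta>0$ with $d_{(1+G_j)^2k}(x_j,y_j)\ge d_k(x,y)+\eta$. Set $x_j=x$ and $y_j=y$ for the other indices. Applying (ii) to a curve from $x$ to $y$ of $k$-length less than $d_k(x,y)+\eta$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
$(1)\Rightarrow(2)$. Lemma \ref{lem-below} gives $\sup(\hat d_\infty-\hat d_j)\to0$. If uniform convergence fails, then along a subsequence there are $P_j=(s_j,x_j)\to P$, $Q_j=(s_j',y_j)\to Q$ and $\eta>0$ with
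\begin{align}\label{eq-contra}
\hat d_j(P_j,Q_j)\ge\hat d_\infty(P,Q)+2\eta .
\end{align}
Choose $\gamma=(\theta,\alpha)$ from $P$ to $Q$ with $\cL_\infty(\gamma)\le\hat d_\infty(P,Q)+\eta$, and take $\alpha_j$ from Lemma \ref{lem-negligible}(ii). Then $\cL_\infty(\theta,\alpha_j)\to\cL_\infty(\gamma)$. By \eqref{eq-vertical}, the $\hat d_j$-distances from the endpoints of $(\theta,\alpha_j)$ to $P_j$ and $Q_j$ tend to $0$.

Apply Lemma \ref{lem-average} to $(\theta,\alpha_j)$ with $q=1$ and $r$ fixed. Since $E_j\le G_j$, the last term tends to $0$, and so
\begin{align*}
\limsup_j\hat d_j(P_j,Q_j)\le(1+\omega(r))\big(\hat d_\infty(P,Q)+\eta\big)+2r .
\end{align*}
For small $r$ this contradicts \eqref{eq-contra}.

$(2)\Rightarrow(3)$. The sequence in (3) has $h_j\ge h_\infty$ and $E_j=G_j$.

$(3)\Rightarrow(1)$. By Lemma \ref{lem-GH}, $\eta_j:=\sup(\hat d_j-\hat d_\infty)+1/j\to0$. Let $k=h_\infty(t_0)$, fix $r\in(0,T]$, and take $j$ so large that $\eta_j\le r/2$.

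Suppose that $d_k(x,y)\le r/2$. Curves in the initial slice show that $\hat d_\infty((t_0,x),(t_0,y))\le d_k(x,y)$. Hence these two points are joined by a curve $(\theta,\alpha)$ with $\cL_j(\theta,\alpha)\le d_k(x,y)+\eta_j\le r$. This curve stays in $\{t\le t_0+r\}$, so
\begin{align*}
\int\big(1+G_j(\alpha)/T\big)|\dot\alpha|_k\,ds\le(1+\omega(r))\big(d_k(x,y)+\eta_j\big).
\end{align*}
Every shortest path of $d_k$ splits into at most $N(r)$ arcs of length at most $r/2$. Therefore, on all of $\Sigma\times\Sigma$,
\begin{align*}
d_k\le d_{(1+G_j/T)^2k}\le(1+\omega(r))\big(d_k+N(r)\eta_j\big).
\end{align*}
Let $j\to\infty$ and then $r\to0$. By Lemma \ref{lem-negligible}, $G_j$ is negligible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
(a) Write $K(G)=\sup_x\int G(y)d_\sigma(x,y)^{1-n}dV_\sigma(y)$. By Theorem \ref{thm-main} it suffices to show that for each $\eta\in(0,\frac14)$ there is a $C_\eta$ such that, for all continuous $G\ge0$,
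\begin{align}\label{eq-Kato}
d_{(1+G)^2\sigma}\le(1+\eta)^2(1+4\eta)\,d_\sigma+C_\eta K(G).
\end{align}
Take finitely many charts onto Euclidean balls, or half balls in $\{x^n\ge0\}$, in which $\sigma$-norms and Euclidean norms agree up to a factor $1+\eta$. We arrange that the concentric balls or half balls of one tenth the radius cover $\Sigma$. A shortest path splits into at most $N_\eta$ arcs, each lying in one of these smaller sets.

Consider one arc, with endpoints $x\ne y$, and put $l=|x-y|$. The ball $B$ of radius $\eta l$ centered at $\frac{x+y}2+\eta l\,\partial_n$ lies in the chart. For $z\in B$, the segments $[x,z]$ and $[z,y]$ each have Euclidean length at most $(\frac12+2\eta)l\le l$. So their union has $\sigma$-length at most $(1+\eta)^2(1+4\eta)$ times that of the arc. Polar coordinates at $x$ give
\begin{align*}
\frac1{|B|}\int_B\Big(\int_{[x,z]}G\Big)dz\le\frac{l^n}{n|B|}\int_{\text{chart}}G(z)|z-x|^{1-n}dz\le C\eta^{-n}K(G).
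\end{align*}
The same holds at $y$. Choosing a good $z$ for each arc and summing proves \eqref{eq-Kato}.

(b) The rearrangement of $d_\sigma(x,\cdot)^{1-n}$ is at most $(u/C_0)^{\frac1n-1}$. The Hardy-Littlewood inequality gives $K(G)\le C\|G\|_{L^{n,1}}$, so (a) applies. The case of $L^p$ follows from \eqref{eq-Holder}.

(c) The square roots of the eigenvalues of $h_j$ relative to $h_\infty$ are all at least $1-\delta_j$, and the largest equals $1+e_j$ wherever $e_j>0$. So $dV_{g_j}\ge(1-\delta_j)^n(1+e_j)\,dV_{g_\infty}$, and
\begin{align*}
\int_Me_j\,dV_{g_\infty}\le(1-\delta_j)^{-n}\Vol(M,g_j)-\Vol(M,g_\infty)\to0 .
\end{align*}
Thus $E_j\to0$ in $L^1(\Sigma)$. By interpolation $E_j\to0$ in $L^{p_1}(\Sigma)$ for $n<p_1<p$, so (b) applies.

The optimality statement is Example \ref{ex-Lorentz}.
\end{proof}

For the rest of the paper $\Sigma$ is closed and $g_\infty$ is smooth. We write $\|\cdot\|_p$ for the $L^p(\Sigma)$ norm if $p>n$, and for the $L^{n,1}(\Sigma)$ norm if $p=n$. Constants depend only on $g_\infty$, $\sigma$ and $p$.

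The next lemma spreads a curve over a tube of width $a$ while raising its speed by only $O(a^2)$. The speed bound has to hold pointwise because of the maximum in $\cL_\infty$. It is also essential that the constants do not depend on $\ddot\theta$.

\begin{lem}\label{lem-fan}
There are $\ell_0,a_0\in(0,1]$ and $C$ with the following property. Let $0<\ell\le\ell_0$, let $\theta:[0,\ell]\to I$ be smooth with $|\dot\theta|\le1$, and put $k_s=h_\infty(\theta(s))$. Suppose that $s\mapsto(s,\alpha(s))$ is a null pregeodesic of $-ds^2+k_s$. Then for every $a\in(0,a_0]$ and every continuous $G\ge0$ on $\Sigma$, there is a Lipschitz curve $\beta:[0,\ell]\to\Sigma$ with the same endpoints as $\alpha$ such that
\begin{align*}
|\dot\beta|_{k_s}\le1+Ca^2\ \text{ a.e.},\qquad\int_0^\ell G(\beta(s))\,ds\le Ca^{-\frac{n-1}p}\|G\|_p .
\end{align*}
\end{lem}

\begin{proof}
Fix a finite atlas such that each point lies in some chart together with a coordinate ball of fixed radius, on which $h_\infty$, its inverse and their first two derivatives are uniformly bounded. For small $\ell_0$ and $a_0$, everything below takes place in such a ball about $\alpha(0)$. Since $|\dot\theta|\le1$, the quantities $k$, $k^{-1}$, $\partial_sk$, $\partial_xk$ and $\partial_x^2k$ are bounded independently of $\theta$. If $n=1$, then $\alpha$ is bi-Lipschitz onto its image and $\beta=\alpha$ works. So assume $n\ge2$.

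Let $\xi_i=k_{im}\dot\alpha^m$. The null condition is $\xi(\dot\alpha)=1$. Put $\lambda=\frac12(\partial_sk)(\dot\alpha,\dot\alpha)$. If $u$ is an affine parameter and $\mu=ds/du$, the geodesic equations are
\begin{align*}
\frac{d}{du}(\mu\xi_i)=\frac{\mu^2}2\,\partial_ik_{lm}\dot\alpha^l\dot\alpha^m,\qquad\frac{d\mu}{du}=-\lambda\mu^2 .
\end{align*}
Eliminating $\mu$ gives
\begin{align}\label{eq-geodesic}
\dot\xi_i=\tfrac12\partial_ik_{lm}\dot\alpha^l\dot\alpha^m+\lambda\xi_i .
\end{align}
In particular $|\dot\xi|+|\ddot\alpha|\le C$.

Let $W=\ker\xi(0)\subset\R^n$, and for $z\in W$ define
\begin{align*}
\Pi_sz=z-\xi(s)(z)\,\dot\alpha(s).
\end{align*}
Then $\xi(s)(\Pi_sz)=0$, $\Pi_0z=z$, and $|\Pi_s|+|\dot\Pi_s|\le C$. With $\phi(s)=\min\{s,\ell-s\}$, consider for $|z|<a$ the curves
\begin{align*}
\beta_z=\alpha+V,\qquad V(s)=\phi(s)\Pi_sz .
\end{align*}
They have the same endpoints as $\alpha$, and $|V|+|\dot V|\le Ca$. By Taylor's formula, \eqref{eq-geodesic}, and $\xi(V)\equiv0$,
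\begin{align*}
|\dot\beta_z|_{k_s}^2&=1+\partial_ik_{lm}V^i\dot\alpha^l\dot\alpha^m+2\xi(\dot V)+O(a^2)\\
&=1+2\frac d{ds}\big(\xi(V)\big)-2\lambda\,\xi(V)+O(a^2)=1+O(a^2).
\end{align*}
So every $\beta_z$ satisfies the speed bound.

It remains to choose $z$. Define $\Psi(s,\zeta)=\alpha(s)+\Pi_s\zeta$ on the convex set $[0,\ell]\times\{\zeta\in W:|\zeta|\le a_0\}$. Its differential at $(0,0)$ is $(s',\zeta')\mapsto s'\dot\alpha(0)+\zeta'$. This map has uniformly bounded inverse, since applying $\xi(0)$ recovers $s'$. Moreover $|D\Psi-D\Psi(0,0)|\le C(\ell_0+a_0)$. For small $\ell_0$ and $a_0$, the map $\Psi$ is therefore injective with Jacobian at least $1/C$. Consequently $(G\circ\Psi)^*(u)\le G^*(u/C)$.

Let $\Omega=\{(s,\zeta):|\zeta|<a\phi(s)\}$. Substituting $\zeta=\phi(s)z$, the mean of $\int_0^\ell G(\beta_z)\,ds$ over $|z|<a$ equals
\begin{align}\label{eq-mean}
\frac1{|\mathbb D^{n-1}|}\int_\Omega G(\Psi(s,\zeta))\,(a\phi(s))^{1-n}\,d\zeta\,ds .
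\end{align}
For $\rho\le\ell/2$, the set $\Omega\cap\{\phi<\rho\}$ has measure $\frac2n|\mathbb D^{n-1}|a^{n-1}\rho^n$. Hence the rearrangement of $(a\phi)^{1-n}$ on $\Omega$ is at most $C(au)^{\frac1n-1}$, and it vanishes for $u>Ca^{n-1}$. By the Hardy-Littlewood inequality, \eqref{eq-mean} is at most
\begin{align*}
Ca^{-\frac{n-1}n}\int_0^{Ca^{n-1}}G^*(u)\,u^{\frac1n-1}\,du\le Ca^{-\frac{n-1}p}\|G\|_p .
\end{align*}
The last step is immediate for $p=n$ and is \eqref{eq-Holder} for $p>n$. Some $z$ gives at most the mean, and we take $\beta=\beta_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
The lower bound in \eqref{eq-rate} follows from Lemma \ref{lem-below}, and the optimality of $\kappa$ is Example \ref{ex-tube}. For the upper bound, fix $P,Q\in M$ with spatial components $x,y$, and fix $\eta\in(0,1]$.

Take a piecewise smooth curve from $P$ to $Q$ with $\cL_\infty$-length less than $\hat d_\infty(P,Q)+\eta$. Make it smooth by stopping to infinite order at its corners. Then reparametrize it by the integral of a smooth function slightly larger than the integrand of $\cL_\infty$. This gives a smooth curve $(\theta,\alpha_0):[0,L]\to M$ from $P$ to $Q$ with
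\begin{align*}
L\le\hat d_\infty(P,Q)+\eta,\qquad|\dot\theta|<1,\qquad|\dot\alpha_0|_{h_\infty(\theta)}<1 .
\end{align*}

Put $k_s=h_\infty(\theta(s))$, and extend it to a smooth family of Riemannian metrics for $s\in\R$. Since $\Sigma$ is closed, the auxiliary spacetime $(\R\times\Sigma,-ds^2+k_s)$ is globally hyperbolic. The curve $(s,\alpha_0(s))$ shows that $(L,y)\in J^+((0,x))$. This set is closed \cite[Lemma 14.22]{O}, so there is a least $\ell_*\in[0,L]$ with $(\ell_*,y)\in J^+((0,x))$. Let $Q'=(\theta(\ell_*),y)\in M$. By \eqref{eq-vertical},
\begin{align}\label{eq-tail}
\hat d_g(Q',Q)=|\theta(L)-\theta(\ell_*)|\le L-\ell_* .
\end{align}

If $\ell_*=0$, then $Q'=P$ and $\hat d_g(P,Q)\le L$. Otherwise $(\ell_*,y)\notin I^+((0,x))$, because $I^+((0,x))$ is open and $\ell_*$ is least. A causal curve to a point of $J^+\setminus I^+$ is a null pregeodesic \cite[Corollary 14.5]{O}. So there is a null pregeodesic $(s,\alpha(s))$, $s\in[0,\ell_*]$, from $(0,x)$ to $(\ell_*,y)$.

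Since $\ell_*\le\diam(M,\hat d_\infty)+1$, we can split $[0,\ell_*]$ into a bounded number of intervals of length at most $\ell_0$. Apply Lemma \ref{lem-fan} on each with $G=E^{(q)}$, and concatenate. We obtain a curve $(\theta,\beta)$ from $P$ to $Q'$ with
\begin{align*}
\cL_\infty(\theta,\beta)\le(1+Ca^2)\ell_*,\qquad\int E^{(q)}(\beta)|\dot\beta|_\sigma\,ds\le Ca^{-\frac{n-1}p}\varepsilon .
\end{align*}
Lemma \ref{lem-average} and \eqref{eq-tail} now give
\begin{align*}
\hat d_g(P,Q)\le L+C\big(a^2+r+r^{-\frac1q}a^{-\frac{n-1}p}\varepsilon\big).
\end{align*}
Take $r=Tc$ and $a=a_0\sqrt c$ with $c\in(0,1]$, and let $\eta\to0$. Then
\begin{align*}
\hat d_g(P,Q)\le\hat d_\infty(P,Q)+C\big(c+c^{1-\frac1\kappa}\varepsilon\big).
\end{align*}
If $\varepsilon>0$ choose $c=\varepsilon^\kappa$, and if $\varepsilon=0$ let $c\to0$. This proves \eqref{eq-rate}.
\end{proof}

\begin{thebibliography}{APS}

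\bibitem[A1]{A1} B. Allen, \emph{Null distance and Gromov-Hausdorff convergence of warped product spacetimes}, arXiv:2306.03165.

\bibitem[A2]{A2} B. Allen, \emph{Metric convergence of sequences of static spacetimes with the null distance}, arXiv:2510.02237.

\bibitem[A3]{A3} B. Allen, \emph{From $L^p$ bounds to Gromov-Hausdorff convergence of Riemannian manifolds}, arXiv:2106.14231.

\bibitem[ABr]{ABr} B. Allen and E. Bryden, \emph{Sobolev inequalities and convergence for Riemannian metrics and distance functions}, arXiv:2112.05105.

\bibitem[AB]{AB} B. Allen and A. Burtscher, \emph{Properties of the null distance and spacetime convergence}, Int. Math. Res. Not. (2022), no. 10, 7729--7808.

\bibitem[AN]{AN} B. Allen and L. Naples, \emph{Sobolev inequalities relating rough Riemannian metrics to their distance functions}, arXiv:2610.37884.

\bibitem[APS]{APS} B. Allen, R. Perales, and C. Sormani, \emph{Volume above distance below}, arXiv:2003.01172.

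\bibitem[BS]{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem[BeS]{BeS} A. N. Bernal and M. S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. 257 (2005), 43--50.

\bibitem[BBI]{BBI} D. Burago, Y. Burago, and S. Ivanov, \emph{A Course in Metric Geometry}, American Mathematical Society, 2001.

\bibitem[CP]{CP} A. Cianchi and L. Pick, \emph{Sobolev embeddings into BMO, VMO, and $L_\infty$}, Ark. Mat. 36 (1998), 317--340.

\bibitem[N]{N} A. Nigri, \emph{Null distance and temporal functions}, arXiv:2507.07158.

\bibitem[O]{O} B. O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, 1983.

\bibitem[PZ]{PZ} M. Prados-Abad and O. Zoghlami, \emph{Null distance on cosmological spacetimes and monotone convergence}, arXiv:2607.20063.

\bibitem[SV]{SV} C. Sormani and C. Vega, \emph{Null distance on a spacetime}, Classical Quantum Gravity 33 (2016), 085001.

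\bibitem[St]{St} E. M. Stein, \emph{Editor's note: the differentiability of functions in $\R^n$}, Ann. of Math. 113 (1981), 383--385.

\end{thebibliography}

\end{document}
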